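# A null-form proof of Wu's global existence theorem for three-dimensional water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wu's theorem that small localized gravity waves on three-dimensional deep water exist for all time and decay at the rate $1/t$. After the pointwise substitution $\psi\mapsto\psi-hB$, the whole quadratic nonlinearity is a single classical null form, which gains a factor $1/t$ by an algebraic identity. The only fact about water waves that we quote is the local theory for smooth data.

## 1. Introduction

### 1.1 The theorem

The fluid occupies $\{z<h(t,x)\}$, with $x\in\mathbb R^2$. Its velocity is $v=(v',v_3)$, with trace $u=(V,B)$ on the surface. Put
$$\nabla=\nabla_x,\quad \Lambda=|\nabla|,\quad R=\nabla\Lambda^{-1},\quad \zeta=\nabla h,\quad N=(-\zeta,1),\quad D=\partial_t+V\cdot\nabla .$$
With $\mathbf e=(0,0,1)$, the water wave equations are
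$$h_t=N\cdot u,\qquad Du+\mathbf e=aN,\qquad \operatorname{div}v=0,\quad \operatorname{curl}v=0,\quad v\to0\text{ at infinity}.\tag{1}$$
Here necessarily $a=1+DB$. By a *solution* we mean one with $h\in C_tL^4$ and $\Lambda^{1/2}h,\,u\in C^1_tH^{10}$. Its Lagrangian form is $\xi=(X,h\circ X)$, where $X$ is the flow of $V$ and $X|_{t=0}=\mathrm{id}$.

We use the vector fields
$$\Gamma=(\partial_t,\nabla,S,\Omega),\qquad S=\tfrac t2\partial_t+x\cdot\nabla,\qquad \Omega=x_1\partial_2-x_2\partial_1 .$$
Write $\langle t\rangle=1+t$, let $\|\cdot\|$ be the $L^2$ norm, and set
$$\|f\|_n=\sum_{|\beta|\le n}\|\Gamma^\beta f\|,\qquad \|f\|_{n+\frac12}=\sum_{|\beta|\le n}\|\Gamma^\beta f\|_{H^{1/2}},\qquad |f|_n=\sum_{|\beta|\le n}\|\Gamma^\beta f\|_{L^\infty}.$$
Data are measured by
$$I_n^m=\sum_\beta\Big(\|\Gamma^\beta\Lambda^{1/2}h\|_{H^{1/2}}+\|\Gamma^\beta u\|_{H^{1/2}}\Big),\qquad I_n=I^n_n .$$
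This sum runs over products of at most $n$ of the spatial fields $\nabla,\ x\cdot\nabla,\ \Omega$, of which at most $m$ are $x\cdot\nabla$ or $\Omega$.

**Theorem 1.** *There are absolute constants $\epsilon_0,C>0$ with the following property. Let $h_0\in L^4$. Let $u_0$ be the trace of a divergence-free, curl-free field in $\{z<h_0\}$ that tends to zero at infinity. Suppose $I_{20}(0)\le\epsilon\le\epsilon_0$.*

*(a) System (1) has a unique global solution with these data, and for all $t\ge0$*
$$\|\Lambda^{1/2}h\|_{15+\frac12}+\|u\|_{15+\frac12}+\langle t\rangle\big(|\nabla h|_{11}+|u|_{11}\big)\le C\epsilon .$$

*(b) Suppose $I_n^m(0)<\infty$, where $n\ge m\ge20$. Then $I^m_n(t)$ is bounded on bounded time intervals. So are $\|\Gamma^\beta(\xi-\xi|_{t=0})\|_{H^{1/2}}$, $\|\Gamma^\beta\xi_t\|_{H^{1/2}}$ and $\|\Gamma^\beta\xi_{tt}\|$, for the $\beta$ occurring in $I_n^m$.*

*(c) Suppose $n\ge25$, $I_n(0)\le L$ and $I_{n-5}(0)\le\epsilon\le\epsilon_0(n,L)$. Then (a) holds with $15,\,11,\,C$ replaced by $n-5,\,n-9,\,C(n,L)$.*

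**This contains the Main Theorem of Wu [13].** She fixes $s\ge27$ and an integer $l\ge17$.

- Her small quantity dominates $I_{l+3}(0)\ge I_{20}(0)$. Since $\Lambda^{1/2}h_0\in L^2$, a vertical translation gives $h_0\in L^4$.
- Her regularity hypothesis implies $I_s^{s-1}(0)<\infty$. Indeed, it puts $s-1$ fields of $u_0$ in $H^{3/2}$ and $s-1$ fields of the acceleration $w$ in $H^1$, and $\nabla h=-(w_1,w_2)/(1+w_3)$.
- Her compatibility conditions say that $u_0$ is as above and that $w$ is the acceleration prescribed by the equations.
- Her system is (1) written for $\xi$. A solution in her class is a solution in our sense as long as the interface is a graph of bounded slope.

Part (a) therefore gives global existence, uniqueness, the graph property and smallness. It also gives the $1/t$ decay of the steepness $\nabla h$, the acceleration $Du$ and the velocity gradient $\nabla u$. Part (b) gives preservation of regularity.

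The detailed statement in [13, §4] lets $\epsilon_0$ depend on a norm of order $l+9$. It gives smallness at order $l+2$ and decay at order $l-2$. Part (c) with $n=l+8$ reaches these orders, in graph coordinates.

### 1.2 Previous work and what is new

Wu's proof [13] uses Clifford analysis, a nonlocal change of unknown, a nonlocal change of coordinates and the Coifman–McIntosh–Meyer theorem. Germain, Masmoudi and Shatah [3] independently proved global existence with $1/t$ decay, by analysing quadratic and cubic space-time resonances. Theirs is the proof presented in the survey [6].

Zheng [14] reduced the localization assumption to an arbitrarily small power of $|x|$, using paradifferential calculus, normal forms, quartic energy estimates and Strichartz estimates. Ifrim, Pineau and Tataru [5] recently removed localization altogether, at almost critical regularity, using layered paradifferential expansions and interaction Morawetz estimates. The theorems of [3, 5, 14] are stated for finite energy, so they do not cover Wu's data. The last two do not give the rate $1/t$.

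The contribution of this paper is the proof. It starts from the classical surface condition
$$\phi_{tt}+\phi_z=-2\,v\cdot v_t-\tfrac12\,v\cdot\nabla_{x,z}|v|^2$$
for the velocity potential. In a linear progressive wave on deep water the particles move on circles, so $v\cdot v_t=0$. This suggests that the quadratic term is a null form in the sense of Klainerman [7]. The exact identities (19)–(22) below show that it is. To my knowledge they have not been used in this problem before.

As a result we need only the basic energy estimate, which allows slow growth, and a linear decay estimate. There is no resonance analysis, no bilinear Fourier multiplier, no paradifferential calculus and no singular integral other than $R$. The elliptic theory consists of the Lax–Milgram lemma and two integrations by parts. The proof also gives an absolute $\epsilon_0$, and decay of the velocity itself.

Several ideas are borrowed:

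- The vector fields and the two-level bootstrap are Wu's.
- The energy estimate uses Alinhac's good unknown [2], as in [1, 8].
- Lemma 7 is a variant of the decay estimates in [4, 13].
- The substitution $\psi-hB$ is the classical transfer of the potential to the level $z=0$. It acts as a partial normal form in the sense of Shatah [10].

We quote the following local result. Here $\psi$ is the trace of $\phi$.

**Local theory** ([1], and [9, Theorem 1.4] for the continuation criterion; the initial positivity of $a$ is from [12]). *For $h_0,\psi_0\in H^\infty(\mathbb R^2)$ there is a solution with $(h,\psi)\in C^\infty([0,T^*);H^\infty)$. If the maximal time $T^*$ is finite, then either $\inf_{t<T^*,\,x}a=0$ or $\|(h,\psi,u)\|_{H^4}$ is unbounded on $[0,T^*)$.*

Sections 2–5 prove the a priori estimates. Section 6 closes the bootstrap and treats uniqueness and data of finite regularity.

## 2. Preliminaries

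### 2.1 The equations in a half-space

From now on, functions in the fluid are regarded as functions of $(t,x,y)$, where $y=z-h(t,x)<0$. A bar denotes the trace at $y=0$. We write $d=(\nabla,\partial_y)$, and $\operatorname{div}$, $\Delta$ are the flat operators in $(x,y)$. A function $W$ is harmonic in the fluid when
$$\operatorname{div}(A\,dW)=0,\qquad A=\begin{pmatrix}I&-\zeta\\-\zeta^T&|N|^2\end{pmatrix}.$$
The *harmonic extension* of $\overline W$ is the solution with $dW\in L^2$. The Dirichlet–Neumann operator is $G\overline W=\overline{(A\,dW)_3}$.

For $|\zeta|\le1$, the Lax–Milgram lemma gives
$$\operatorname{div}(A\,dW+K)=0,\quad dW\in L^2\quad\Longrightarrow\quad\|dW\|\lesssim\|\Lambda^{1/2}\overline W\|+\|K\|.\tag{2}$$
In particular $\int fGf\simeq\|\Lambda^{1/2}f\|^2$. We also use (2) and Lemma 2 below with $A=I$, in which case $G=\Lambda$.

Write $v=\nabla_{x,z}\phi$ and $\psi=\overline\phi$. Put $F=(\phi_t,v)$, where $\phi_t$ is taken at fixed $z$. The second equation in (1) says that $\overline{\phi_t}+h+\frac12|u|^2$ is independent of $x$, and we normalize $\phi$ so that it vanishes. Thus
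$$\operatorname{div}(A\,dF)=0,\qquad \overline F=\big(-h-\tfrac12|u|^2,\ u\big).\tag{3}$$
Since $F$ grows sublinearly, it is the harmonic extension of $\overline F$, by the Phragmén–Lindelöf principle.

Set $\theta=(\theta_0,V)$ with $\theta_0=-h-\frac12|u|^2$, and $\eta=(h_t,\zeta)$. Then
$$D\theta+\eta\,DB+\eta=0,\qquad D\eta=G\theta+\eta\,GB,\qquad GB=-\nabla\cdot V.\tag{4}$$
The first equation follows from $Du=aN-\mathbf e$ and $Dh=B$. For the second, apply $\partial=\partial_t,\partial_1,\partial_2$ to $h_t=N\cdot u$ to get $D\partial h=N\cdot\partial u$, and use the chain rule. The third is incompressibility.

### 2.2 Norms and products

In the half-space we add $y\partial_y$ to $S$. We let $S$ and $\Omega$ act as the generators of the scaling and rotation symmetries. That is, $\Omega$ is the Lie derivative, and $S$ acts as $S-w$ on a quantity of dimension (length)$^w$, with time counted as (length)$^{1/2}$. This replaces our norms by equivalent ones.

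With this convention the fields obey the Leibniz rule. They commute with each other, with traces, and with $\partial_y$, $\Lambda^\sigma$, $R$ and $e^{y\Lambda}$.

Define
$$e_\beta=\|\Gamma^\beta\Lambda^{1/2}h\|+\|\Gamma^\beta\eta\|+\|\Gamma^\beta u\|_{H^{1/2}}+\|\Gamma^\beta dF\|,\qquad E_n=\sum_{|\beta|\le n}e_\beta,$$
$$M_j=|\eta|_j+|u|_j+\sum_{|\beta|\le j}\|\Gamma^\beta dF\|_{L^2_yL^\infty_x}.$$
By Sobolev embedding, $M_j\lesssim E_{j+2}$.

A superscript $m$ restricts these sums to at most $m$ factors $S,\Omega$. Nothing in Sections 2 and 3 increases the number of such factors, so the results there also hold with this superscript.

Until the end of Section 5 we consider solutions for which all $E_n$ are finite and continuous, and
$$E_3^0<c_0,\tag{5}$$
where $c_0$ is a small absolute constant. In particular $\frac12\le a\le2$. We fix $n\ge8$ and put
$$k=\lfloor n/2\rfloor+1 .$$
Implicit constants may depend on $n$ and on an upper bound for $E_{k+2}$. In Section 3 the letter $C$ denotes absolute constants.

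Call $\Gamma^\gamma\eta$, $\Gamma^\gamma u$ and $\Gamma^\gamma dF$ *factors of order* $|\gamma|$. A *product* is a product of two or more factors, at most one of them involving $dF$, times a smooth function of $\zeta$.

**(P)** *If each factor of a product has order at most $n$, and the orders add up to at most $n+2$, then its $L^2$ norm is $\lesssim M_kE_n$.*

This holds because every factor but the highest has order at most $k$. Equation (3) can be solved for $\partial_y^2F$, so in applying (P) a derivative $\partial_y$ falling on $dF$ counts as one more $\Gamma$. We also use $\|fg\|_{H^{1/2}}\lesssim\|f\|_{W^{1,\infty}}\|g\|_{H^{1/2}}$ and $\|f\|_{L^4}\lesssim\|\Lambda^{1/2}f\|$.

### 2.3 Two elliptic lemmas

**Lemma 2.** *Let $\|\zeta\|_{W^{1,\infty}}\le1$.*

*(a) $\|Gf\|\lesssim\|\nabla f\|$.*

*(b) For $W,K$ as in (2), $\ \|\overline{(A\,dW+K)_3}-G\overline W\|\lesssim\|K\|+\|\partial_yK\|$.*

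*(c) $\|G(gf)-g\,Gf\|\lesssim\|g\|_{W^{2,\infty}}\|f\|_{H^{1/2}}$.*

*Proof.* Multiply the equation in (2) by $\partial_yW$ and integrate. Since $A$ is independent of $y$, we obtain Rellich's identity
$$\int_{y=0}\Big(|N|^2(\partial_yW)^2-|\nabla W|^2-2K'\cdot\nabla W\Big)dx=-2\iint\partial_yK\cdot dW ,$$
where $K=(K',K_3)$. Taking $K=0$ gives (a).

For (b), subtract the harmonic extension of $\overline W$, so that $\overline W=0$. The identity and (2) give $\|\overline{\partial_yW}\|^2\lesssim\|\partial_yK\|\|K\|$. Also $\|\overline K\|^2\le2\|\partial_yK\|\|K\|$.

For (c), let $W_0$ be the harmonic extension of $f$. Let $\chi(y)$ equal $1$ near $0$ and vanish for $y\le-1$. Put $W=\chi gW_0$. Then
$$r:=\operatorname{div}(A\,dW)=2A\,d(\chi g)\cdot dW_0+W_0\operatorname{div}(A\,d(\chi g))$$
is supported in $-1\le y\le0$, and $\|r\|\lesssim\|g\|_{W^{2,\infty}}\|f\|_{H^{1/2}}$. Apply (b) with $K=-\mathbf e\int_{-1}^yr$, and note that $\overline{(A\,dW)_3}=g\,Gf-f\,\zeta\cdot\nabla g$. ∎

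We apply (b) to $W=\Gamma^\beta F$ in two ways: with $K=[\Gamma^\beta,A]dF$, and in the flat case with $K=\Gamma^\beta((A-I)dF)$. By (P),
$$\|[\Gamma^\beta,G]\overline F\|\lesssim M_kE_n\quad(|\beta|\le n),\qquad\|G\overline F-\Lambda\overline F\|_{n-1}\lesssim M_kE_n.\tag{6}$$

For a vector field $w=(w',w_3)$ on the half-space, put
$$\mathcal Cw=\overline{w_3}+R\cdot\overline{w'},\qquad\mathcal Dw=\big(\operatorname{div}w,\ \partial_yw'-\nabla w_3\big).$$

**Lemma 3.** *If $\overline w\in L^2$ and $dw\in L^2$, then*
$$\|\Lambda^{1/2}\mathcal Cw\|\lesssim\|\mathcal Dw\|,\qquad\|\mathcal Cw\|\lesssim\|\mathcal Dw\|_{L^2_yL^{4/3}_x}.$$

*Proof.* We have $\Lambda R=\nabla$ and $\Lambda=-R\cdot\nabla$. Integrating $\partial_y\big[e^{y\Lambda}(w_3+R\cdot w')\big]$ therefore gives
$$\mathcal Cw=\int_{-\infty}^0e^{y\Lambda}\Big(\operatorname{div}w+R\cdot(\partial_yw'-\nabla w_3)\Big)dy.\tag{7}$$
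By Plancherel and Cauchy–Schwarz in $y$, $\|\Lambda^{\sigma+1/2}\mathcal Cw\|\lesssim\|\Lambda^\sigma\mathcal Dw\|$. Take $\sigma=0$ and $\sigma=-\frac12$, and use $L^{4/3}\subset\dot H^{-1/2}$. ∎

The velocity is divergence-free and curl-free in the original variables, so
$$\mathcal Dv=\big(\zeta\cdot\partial_yv',\ -\zeta\,\partial_yv_3\big).\tag{8}$$
Thus $\mathcal Cv$ is quadratic. The projection $\mathbb Pf=f+R(R\cdot f)$ annihilates $V+B\zeta=\nabla\psi$. Hence
$$B=h_t+V\cdot\zeta,\qquad B=-R\cdot V+\mathcal Cv,\qquad V=RB-R\,\mathcal Cv-\mathbb P(B\zeta).\tag{9}$$

## 3. The energy estimate

For $|\beta|\le n$, collect the quadratic errors in (3) and (9) into
$$\rho_\beta=\|\Gamma^\beta|u|^2\|_{H^{1/2}}+\|\Gamma^\beta(\zeta\otimes u)\|+\|\Gamma^\beta((A-I)dF)\|+\|\Gamma^\beta\mathcal Cv\|_{H^{1/2}}.$$

**Lemma 4.** *With the convention $E_{-1}=0$,*
$$e_\beta\le C\big(\|\Gamma^\beta\Lambda^{1/2}h\|_{H^{1/2}}+\|\Gamma^\beta V\|_{H^{1/2}}+\rho_\beta\big),\tag{10}$$
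$$e_\beta\le C\big(\|\Gamma^\beta\eta\|+\|\Lambda^{1/2}\Gamma^\beta\theta\|+\rho_\beta\big),\tag{11}$$
$$\rho_\beta\lesssim(M_kE_{k+2})^{1/2}E_n,\qquad\rho_\beta\le Cc_0\,e_\beta+O(E_{|\beta|-1}).\tag{12}$$

*Proof.* For (10), estimate $B$ by the second formula in (9) and $h_t$ by the first. Estimate $dF$ by the flat case of (2), using $\Delta F=-\operatorname{div}((A-I)dF)$.

For (11), it suffices to bound the right side of (10). We get $\Lambda^{1/2}h$ from $\theta_0$, and $V$ in $L^2$ from the third and first formulas in (9).

For (12), use Lemma 3 and (8), and expand by the Leibniz rule. The lower factors have order at most $n/2$. Put them in $W^{1,\infty}$ or $L^2_yL^\infty_x$. In the $L^{4/3}_x$ norm, put the lower factor in $L^4$ or $L^2_yL^4_x$, where it is bounded by $(M_kE_k)^{1/2}$. This gives the first bound.

The terms in which all of $\Gamma^\beta$ falls on one factor are at most $Cc_0e_\beta$, by (5). In all other terms every factor has order less than $|\beta|$. This gives the second bound. ∎

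Introduce the good unknown and the energy
$$\Theta_\beta=\Gamma^\beta\theta+\eta\,\Gamma^\beta B,\qquad\mathcal E_n=\sum_{|\beta|\le n}\int\Big(a|\Gamma^\beta\eta|^2+\Theta_\beta\cdot G\Theta_\beta\Big)dx.$$

**Proposition 5.** *We have $\mathcal E_n\simeq E_n^2$ and $\big|\frac d{dt}\mathcal E_n\big|\lesssim M_kE_n^2$.*

*Proof.* We have $\|\eta\,\Gamma^\beta B\|_{H^{1/2}}\le Cc_0e_\beta$. For small $c_0$, (11) and (12) therefore give $e_\beta\lesssim\mathcal E_n^{1/2}+E_{|\beta|-1}$. Induction on $|\beta|$ yields $E_n^2\lesssim\mathcal E_n$. The converse is immediate from (12).

Write $\Theta=\Theta_\beta$. Applying $\Gamma^\beta$ to (4) gives
$$D\Theta+a\,\Gamma^\beta\eta=r_1,\qquad D\Gamma^\beta\eta-G\Theta=r_2,\tag{13}$$
where
$$r_1=(D\eta)\Gamma^\beta B-[\Gamma^\beta,D]\theta-\eta[\Gamma^\beta,D]B-\big(\Gamma^\beta(\eta DB)-\eta\,\Gamma^\beta DB-DB\,\Gamma^\beta\eta\big),$$
$$r_2=-[\Gamma^\beta,D]\eta-[\Gamma^\beta,\eta]\nabla\cdot V+[\Gamma^\beta,G]\theta+\eta[\Gamma^\beta,G]B-[G,\eta]\Gamma^\beta B.$$
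By (P), (6) and Lemma 2(c), $\|r_2\|\lesssim M_kE_n$.

The term $r_1$ is a sum of products of total order at most $n+1$. Their factors are $\Gamma^\gamma u$ with $|\gamma|\le n$ and $\Gamma^\gamma\eta$ with $|\gamma|\le n-1$. If no factor has order $n$, then (P) bounds the product in $H^1$. Otherwise one factor is $\Gamma^\gamma u\in H^{1/2}$ and the others have order at most one. Hence $\|r_1\|_{H^{1/2}}\lesssim M_kE_n$.

Let $f$ be the harmonic extension of a component of $\Theta$, in the original variables. The transport theorem and Green's formula give
$$\frac d{dt}\int_{z<h}|\nabla_{x,z}f|^2=2\int D\overline f\;G\overline f\,dx-2\int_{z<h}\partial_iv_j\,\partial_if\,\partial_jf .$$
Also
$$\frac d{dt}\int a|\Gamma^\beta\eta|^2=2\int a\,\Gamma^\beta\eta\cdot D\Gamma^\beta\eta+\int(Da+a\nabla\cdot V)|\Gamma^\beta\eta|^2 .$$
The coefficients $\partial_iv_j$, $Da=D^2B$ and $\nabla\cdot V$ are $O(M_2)$ in $L^\infty$. For the first of these, use Sobolev embedding in $y$.

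Insert (13) and add the two identities. The terms $\pm2\int a\,\Gamma^\beta\eta\cdot G\Theta$ cancel, and the rest is $O(M_kE_n^2)$. ∎

## 4. Decay

**Lemma 6.** *For $1\le j\le n$, the following quantities are $\lesssim M_kE_j$:*
$$\|B-h_t\|_j,\quad\|V_t+\zeta\|_{j-1},\quad\|h_{tt}+\Lambda h\|_{j-1},\quad\|\overline{\partial_yv_3}-\Lambda B\|_{j-1},\quad\|\Lambda^{1/2}(V-Rh_t)\|_{j-1}.$$

*Proof.* Both (P) and (6) hold with $j$ in place of $n$. The first and last bounds follow from (8), (9) and Lemma 3. For the others, (4) and the definition of $G$ give
$$V_t+\zeta=-V\cdot\nabla V-\zeta\,DB,\qquad h_{tt}=G\theta_0-\nabla\cdot(h_tV),\qquad|N|^2\,\overline{\partial_yv_3}=GB+\zeta\cdot\nabla B .$$
By (6) we may replace $G$ by $\Lambda$ in the linear terms. Finally $\Lambda\theta_0=-\Lambda h-\frac12\Lambda|u|^2$. ∎

Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be radial Littlewood–Paley projections to frequencies between $\lambda/2$ and $2\lambda$.

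**Lemma 7.** *If $(\partial_t+i\Lambda^{1/2})U=f$, then at each time $t>0$*
$$\|P_\lambda U\|_{L^\infty}\lesssim\lambda^{1/2}\big(t^{-1}\|U\|_2+\|f\|_1\big).$$
*The subscripts count vector fields, as in §1.1.*

*Proof.* In this proof $\xi$ is the frequency variable and $S=\frac t2\partial_t+x\cdot\nabla$. The function $g=e^{it|\xi|^{1/2}}\widehat U$ satisfies
$$\xi\cdot\nabla_\xi g=e^{it|\xi|^{1/2}}\big(\tfrac t2f-SU-2U\big)^{\wedge}.$$
Use polar coordinates with $|\xi|=\lambda\rho$ and with the angle $\omega$ measured from $x$. Put $r=\lambda|x|$ and $\tau=\lambda^{1/2}t$. Then
$$P_\lambda U(x)=\lambda^2\iint e^{i(r\rho\cos\omega-\tau\sqrt\rho)}\,b(\rho,\omega)\,d\rho\,d\omega,$$
where $b$ is $g$ times a fixed cutoff to $\frac12\le\rho\le2$. By Plancherel,
$$\sigma:=\|b\|_{L^2_\rho H^2_\omega}+\|\partial_\rho b\|_{L^2_\rho H^1_\omega}\lesssim\lambda^{-1}\big(\|U\|_2+t\|f\|_1\big).$$
It suffices to show that the double integral is $O(\sigma/\tau)$. This is trivial for $\tau\le1$. For $r\le\tau/10$ it follows from one integration by parts in $\rho$.

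Let $\tau\ge1$ and $r\ge\tau/10$. Write
$$b=b_0(\rho)+b_1(\rho)\cos\omega+c(\rho,\omega)\sin\omega,$$
where $b_0\pm b_1$ are the values of $b$ at $\omega=0,\pi$. The Sobolev and Hardy inequalities in $\omega$ give $\|b_0\|_{H^1}+\|b_1\|_{H^1}+\|\partial_\omega c\|\lesssim\sigma$. One integration by parts in $\omega$ bounds the contribution of $c$ by $O(\sigma/r)$.

For $b_0$ and $b_1$, the $\omega$ integrals are multiples of the Bessel functions $J_0(r\rho)$ and $J_1(r\rho)$. These have the form $(r\rho)^{-1/2}\sum_\pm c_\pm e^{\pm ir\rho}+O(r^{-3/2})$. The phases $\pm r\rho-\tau\sqrt\rho$ have second derivative of size $\tau$. Van der Corput's lemma [11, Ch. VIII] therefore gives the bound $\sigma(r^{-1/2}\tau^{-1/2}+r^{-3/2})\lesssim\sigma/\tau$. ∎

**Proposition 8.** *For $j\le n-4$ we have $M_j\lesssim(\langle t\rangle^{-1}+M_k)E_{j+4}$.*

*Proof.* Call the right side $\mu$. By Sobolev embedding we may assume $t\ge1$. For $|\beta|\le j$, apply Lemma 7 to $U=\Gamma^\beta(h_t-i\Lambda^{1/2}h)$, for which $f=\Gamma^\beta(h_{tt}+\Lambda h)$. Apply it also to $\nabla^2U$. By Lemma 6,
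$$\|P_\lambda\Gamma^\beta h_t\|_{L^\infty}+\lambda^{1/2}\|P_\lambda\Gamma^\beta h\|_{L^\infty}\lesssim\lambda^{1/2}(1+\lambda)^{-2}\mu .$$
Summing over $\lambda$ gives $|\eta|_j+|Rh_t|_j\lesssim\mu$.

Put $F^\ell=e^{y\Lambda}(-h,Rh_t,h_t)$. Since $\|d\,e^{y\Lambda}P_\lambda g\|_{L^2_yL^\infty_x}\lesssim\lambda^{1/2}\|P_\lambda g\|_{L^\infty}$, summation also gives $\|\Gamma^\beta dF^\ell\|_{L^2_yL^\infty_x}\lesssim\mu$.

Finally, Lemma 6, (P) and the flat case of (2) give
$$\|\Lambda^{1/2}(\overline F-\overline{F^\ell})\|_{j+2}+\|d(F-F^\ell)\|_{j+2}\lesssim\mu .$$
Sobolev embedding in $x$ now gives the required bounds for $u$ and $dF$. ∎

## 5. The null form and the uniform bound

**Proposition 9.** *Let $n\ge20$. There is $\kappa_n\in(0,c_0)$ with the following property. Suppose that*
$$E_{k+2}+\langle t\rangle M_k\le\kappa\le\kappa_n\quad\text{on }[0,T],\tag{14}$$
*and let $L=E_n(0)$. Then on $[0,T]$, with constants depending only on $n$,*
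$$E_n\lesssim L\langle t\rangle^{1/10},\qquad E_{n-5}+\langle t\rangle M_{n-9}\lesssim E_{n-5}(0)+\kappa(L+L^2).\tag{15}$$

*Proof.* The first bound follows from Proposition 5 and Gronwall's inequality. Proposition 8 gives
$$\langle t\rangle M_j\lesssim E_{j+4}\qquad(j\le n-4).\tag{16}$$
So it remains to bound $E_{n-5}$.

Put $p=n-4$ and $E=E_n(t)$. We use the inequalities $\|f\|_{L^\infty}\lesssim\|f\|_{L^4}^{2/3}\|\nabla f\|_{L^\infty}^{1/3}$ and $\|f\|_{L^4}^2\le\|f\|\,\|f\|_{L^\infty}$. With (16), they give
$$\|\Gamma^\gamma h\|_{L^\infty}\lesssim\langle t\rangle^{-1/3}E,\qquad\|\Gamma^\gamma\zeta\|_{L^4}\lesssim\langle t\rangle^{-1/2}E\qquad(|\gamma|\le p).\tag{17}$$
For $|\gamma|\le k$, hypothesis (14) lets us replace $E$ by $\kappa$ here.

**Step 1: the substitution.** Define
$$\tilde\psi=\psi-hB,\qquad\tilde h=h+\tfrac12|u|^2+hB_t .$$
Since $\psi_t=\theta_0+Bh_t$ and $\nabla\psi=V+B\zeta$, we have exactly
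$$\tilde\psi_t=-\tilde h,\qquad\nabla\tilde\psi=V-h\nabla B.$$
In each term of $\Gamma^\beta(hB_t)$ or $\Gamma^\beta(h\nabla B)$ with $|\beta|\le p$, either $h$ or $B$ carries at most $k$ fields. So (14), (17) and (P) give
$$\|\tilde h-h\|_p+\|\nabla\tilde\psi-V\|_p\lesssim\kappa\langle t\rangle^{-1/3}E\lesssim\kappa L.\tag{18}$$

**Step 2: the equation for $\tilde h$.** The field $w=d(\phi-hv_3)=v-h\,dv_3$ is a flat gradient, and $\overline{w'}=\nabla\tilde\psi$. Using (8) and (3), we find
$$\Lambda\tilde\psi=\overline{w_3}-\mathcal Cw,\qquad\operatorname{div}w=-|\zeta|^2\partial_yv_3+h\operatorname{div}\big((A-I)dv_3\big).\tag{19}$$
Thus $\mathcal Cw$ is cubic. By Lemma 3, (P), (16) and (17),
$$\|\Lambda^{1/2}\mathcal Cw\|_p\lesssim(|\zeta|_p+|h|_p)M_kE\lesssim\kappa\langle t\rangle^{-4/3}E^2.$$

Next, since $h_t=B-V\cdot\zeta$ and $\overline{w_3}=B-h\,\overline{\partial_yv_3}$,
$$\tilde h_t-\overline{w_3}=V\cdot(V_t-\zeta)+(B+h_t)B_t+h\big(B_{tt}+\overline{\partial_yv_3}\big).$$
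Put
$$Q=\nabla h\cdot Rh_t+h_t\,\Lambda h.\tag{20}$$
Rearranging gives
$$\tilde h_t-\overline{w_3}=-2Q-2\zeta\cdot(V-Rh_t)+V\cdot\big[V_t+\zeta+\zeta B_t\big]+2h_t\big[B_t+\Lambda h\big]+h\big[B_{tt}+\overline{\partial_yv_3}\big].\tag{21}$$
Each square bracket is $O(M_kE)$ in $\|\cdot\|_p$. This follows from Lemma 6 and the identities
$$B_t+\Lambda h=\partial_t(B-h_t)+(h_{tt}+\Lambda h),$$
$$B_{tt}+\overline{\partial_yv_3}=\partial_t(B_t+\Lambda h)+\Lambda(B-h_t)+\big(\overline{\partial_yv_3}-\Lambda B\big).$$
The brackets are multiplied by functions that are $O(\langle t\rangle^{-1/3}E)$ in $|\cdot|_p$. We estimate $\zeta\cdot(V-Rh_t)$ in $L^4\times L^4$, using (17) and Lemma 6. Altogether,
$$\|\tilde h_t-\overline{w_3}+2Q\|_p\lesssim\kappa\langle t\rangle^{-4/3}E^2 .$$

**Step 3: $Q$ is a null form.** Let $q=Rh$. Then $q$ is curl-free and $\nabla\cdot q=-\Lambda h$, so
$$Q=\sum_{i=1}^2\big(\partial_ih\,\partial_tq_i-\partial_th\,\partial_iq_i\big).$$
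In the next two formulas, $S$ and $\Omega$ act componentwise as in §1.1, and $q^\perp=(-q_2,q_1)$. Because $\partial_1q_2=\partial_2q_1$,
$$x\,(\nabla\cdot q)=(x\cdot\nabla)q-\Omega q^\perp .$$
Substituting $\frac t2\partial_t=S-x\cdot\nabla$ into $Q$, we obtain
$$\boxed{\ \tfrac t2\,Q=\nabla h\cdot\big(Sq-\Omega q^\perp\big)+\Lambda h\;Sh\ }\tag{22}$$

Apply at most $p$ fields to (22), and estimate each term in $L^4\times L^4$. Since $R$ is bounded on $L^4$, each term is controlled by $\|\Gamma^\gamma\zeta\|_{L^4}\|\Lambda^{1/2}\Gamma^{\gamma'}h\|$ with $|\gamma|\le p$ and $|\gamma|+|\gamma'|\le p+1$. One of $|\gamma|,|\gamma'|$ is at most $k$. So (14) and (17) give, for $t\ge1$,
$$\|Q\|_p\lesssim\kappa\langle t\rangle^{-3/2}E .$$
For $t\le1$ the same bound follows directly from (20).

**Step 4: conclusion.** The function $Z=\Lambda^{1/2}\tilde h+i\Lambda\tilde\psi$ solves
$$(\partial_t+i\Lambda^{1/2})Z=\Lambda^{1/2}\big(\tilde h_t-\overline{w_3}+\mathcal Cw\big).$$
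By Steps 2 and 3, the right side is $O\big(\kappa(L+L^2)\langle t\rangle^{-17/15}\big)$ in $\|\cdot\|_{n-5+\frac12}$. This is integrable in time.

The fields commute with the equation, and the linear flow is unitary on $H^{1/2}$. Together with (18), this gives
$$\|\Lambda^{1/2}h\|_{n-5+\frac12}+\|V\|_{n-5+\frac12}\lesssim E_{n-5}(0)+\kappa(L+L^2).$$
By (12), $\rho_\beta\lesssim\kappa\langle t\rangle^{-1/2}E\lesssim\kappa L$. Now (10) gives the bound for $E_{n-5}$. ∎

## 6. Proof of Theorem 1

We need three lemmas that involve no long-time analysis.

**Lemma 10 (initial norms).** *For $n\ge8$ we have $E_n^m\le C(I^m_n)\,I_n^m$ at $t=0$, where $C(\cdot)$ is increasing. For $m=0$ this holds at every time.*

*Proof.* Restrict all sums to at most $j$ time derivatives and at most $m$ factors $S,\Omega$. We first claim that a harmonic extension $W$ satisfies
$$\|dW\|_n\le C(\|\zeta\|_n)\,\|\Lambda^{1/2}\overline W\|_n.\tag{23}$$
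Apply (2) to $\Gamma^\beta W$ with $K=[\Gamma^\beta,A]dW$, and induct on $|\beta|$. The derivatives exist by the same estimate for difference quotients along the symmetries. A term $\Gamma^\gamma A\;\Gamma^{\beta-\gamma}dW$ with $|\gamma|\le n-2$ is estimated in $L^\infty\times L^2$. Otherwise $|\beta-\gamma|\le1$, and the second factor is bounded in $L^2_yL^\infty_x$ by $\|dW\|_3$, which is already controlled. This proves (23).

Now induct on $j$. Suppose $\|\Lambda^{1/2}h\|_{n+\frac12}$ and $\|u\|_{n+\frac12}$ are controlled with $j$ time derivatives. Then so are $\|h_t\|_n=\|N\cdot u\|_n$ and, by (23), $\|dF\|_n$. By (3) and the trace theorem, so is $\|\overline{dF}\|_{n-1+\frac12}$.

Finally, $u_t=\overline{\nabla_{x,z}\phi_t}+h_t\,\overline{\partial_yv}$ is linear in $\overline{dF}$, with coefficients polynomial in $\eta$. The bounds for $h_t$ and $u_t$ give the hypothesis with $j+1$ time derivatives. ∎

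**Lemma 11 (differences).** *Let $n\ge0$. Let two solutions on $[0,T]$ satisfy (5) and have bounded $E^m_{n+5}$. Let $E_n^m[\delta]$ be the norm $E^m_n$ evaluated on the differences of their $h,\eta,u,F$. Then $E^m_n[\delta](t)\lesssim E^m_n[\delta](0)$, with a constant depending on $T$ and these bounds.*

*Proof.* Mark the second solution by a star, and write $\delta f=f-f^*$. Subtracting the equations gives
$$D\delta\theta+\eta\,D\delta B+a^*\delta\eta=-\delta V\cdot\nabla\theta^*-\eta\,\delta V\cdot\nabla B^*,$$
$$D\delta\eta=\delta(G\theta)+\eta\,\delta(GB)-\delta\eta\,\nabla\cdot V^*-\delta V\cdot\nabla\eta^*,$$
$$\operatorname{div}\big(A\,d\delta F+\delta A\,dF^*\big)=0.$$
Apply $\Gamma^\beta$. Lemma 2(b) with $K=[\Gamma^\beta,A]d\delta F+\Gamma^\beta(\delta A\,dF^*)$ shows that
$$\|\Gamma^\beta\delta(G\overline F)-G\Gamma^\beta\delta\overline F\|\lesssim E_n^m[\delta].$$
Hence $\Gamma^\beta\delta\theta+\eta\,\Gamma^\beta\delta B$ and $\Gamma^\beta\delta\eta$ satisfy (13), with $a^*$ in place of $a$, and
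$$\|r_1\|_{H^{1/2}}+\|r_2\|\lesssim E^m_n[\delta].$$
Indeed, each product in the remainders contains exactly one difference, of an order allowed in the proof of Proposition 5. Its other factors are bounded in $W^{1,\infty}$.

Subtracting the relations (3) and (9) gives (11), and the second bound in (12), for differences. So the corresponding energy is equivalent to $E_n^m[\delta]^2$. The two identities in the proof of Proposition 5 and Gronwall's inequality finish the proof. ∎

**Lemma 12 (approximation).** *Let the data be as in Theorem 1, with $I_n^m<\infty$ and $n\ge m\ge20$. There are Schwartz data $(h^\nu,\psi^\nu)$ such that $h^\nu\to h_0$ in $L^4$, $u^\nu\to u_0$ in $L^2$, and*
$$\limsup_\nu I^{m'}_{n'}(h^\nu,u^\nu)\le C(I^{m'}_{n'})\,I^{m'}_{n'}\qquad(8\le n'\le n,\ m'\le m).$$

*Proof.* We approximate $B$ rather than $\nabla\psi$, which is half a derivative rougher. Let $\mathcal X$ be the space with norm $\sum_\beta\|\Gamma^\beta f\|_{H^{1/2}}$, the sum being that in $I^m_n$. The class $\mathcal S_0$ of functions with $\hat f\in C_c^\infty(\mathbb R^2\setminus0)$ is dense in $\mathcal X$: truncate $\hat f$ radially and mollify.

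We have $\partial_yv'=\nabla v_3-\zeta\,\partial_yv_3$, and $v_3$ is the harmonic extension of $B$. So (7) and (8) express $\mathcal Cv$ as $\mathcal K_hB$, for a linear operator $\mathcal K_h$. By (23) and the estimates in Lemma 3, $\mathcal K_h$ is bounded on $\mathcal X$ in terms of $\|\zeta\|_n$. By (9),
$$\Lambda\psi=B-\mathcal L_hB,\qquad\mathcal L_hB=\mathcal K_hB+R\cdot(B\zeta).$$
If $h\in\mathcal S_0$ and $\|\zeta\|_{H^3}$ is small, the Leibniz rule and (2) give
$$\|\Gamma^\beta\mathcal L_hB\|_{H^{1/2}}\le\tfrac12\|\Gamma^\beta B\|_{H^{1/2}}+C_h\sum_{|\gamma|<|\beta|}\|\Gamma^\gamma B\|_{H^{1/2}}.$$
So $\mathcal L_h$ is a contraction for the equivalent norm $\sum\mu^{|\beta|}\|\Gamma^\beta B\|_{H^{1/2}}$ when $\mu$ is small. Thus $I-\mathcal L_h$ is invertible on $\mathcal X$. As $\psi$ ranges over $\mathcal S_0$, the corresponding $B$ therefore ranges over a dense subset of $\mathcal X$.

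Choose $h^\nu\in\mathcal S_0$ with $\Lambda^{1/2}h^\nu\to\Lambda^{1/2}h_0$ in $\mathcal X$. Then choose $\psi^\nu\in\mathcal S_0$ with $B^\nu\to B_0$ in $\mathcal X$. By (9),
$$V^\nu=RB^\nu-R\,\mathcal K_{h^\nu}B^\nu-\mathbb P(B^\nu\zeta^\nu).$$
This converges to $V_0$ in $L^2$, by (2) and Lemma 3.

It also obeys the stated bounds. The only term not covered by the product rule in $H^{1/2}$ is $\mathbb P(B^\nu\nabla\Gamma^\beta h^\nu)$. That field is divergence-free, and its curl is $\nabla B^\nu\wedge\nabla\Gamma^\beta h^\nu$. So it is bounded in $H^1$. ∎

### Persistence of the weighted norms

Take Schwartz data and the smooth local solution. We claim that all $E_n$ are finite and continuous on any interval $[0,T)$ on which (5) holds.

By Lemma 10, all $E_n(0)$ are finite and all $E^0_n$ are locally bounded. Suppose all $E^m_n$ are locally bounded. Apply Lemma 11 to the solution and its image under the scaling, or the rotation, with small parameter $\sigma$. Initially $E_n^m[\delta]=O(\sigma)$, so the same holds at later times. Dividing by $\sigma$ and letting $\sigma\to0$ shows that all $E^{m+1}_n$ are locally bounded.

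Continuity follows because $E_{n+1}$ controls the time derivatives of the functions in $E_n$.

### The bootstrap

Let the data be Schwartz, with $I_{20}(0)\lesssim\epsilon$. Take $n=20$, so that $k=11$, and take $\kappa=\kappa_{20}$. By Lemma 10, $E_{20}(0)\lesssim\epsilon$. As long as (14) holds, (15) gives
$$E_{15}+\langle t\rangle M_{11}\le C\epsilon.\tag{24}$$
For small $\epsilon$ this improves (14) by a factor $2$. By continuity, (24) holds on $[0,T^*)$.

We have $a\ge\frac12$, and $u$, $\zeta$ and $\nabla\psi=V+B\zeta$ are bounded in $H^4$. Integrating $h_t$ and $\psi_t=-h-\frac12|u|^2+Bh_t$ in time bounds $h$ and $\psi$ in $L^2$ on bounded intervals. Hence $T^*=\infty$.

### Higher norms

We continue with Schwartz data. For $n\ge21$ we have $k+2\le n-1$. So Proposition 5 and induction on $n$ bound $E^m_n$ on bounded time intervals in terms of $I_n^m(0)$. This bounds $I^m_n(t)$, because $x\cdot\nabla=S-\frac t2\partial_t$.

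The acceleration $Du$ is the trace of $\nabla_{x,z}(\phi_t+\frac12|v|^2)$. Taking its scalar product with $N$ gives
$$a|N|^2-1=G\theta_0+u\cdot Gu .$$
Apply $\Gamma^\beta$ with $|\beta|\le n$. By (6) and Lemma 2(c), the result is $G(\Gamma^\beta\theta_0+u\cdot\Gamma^\beta u)$ plus terms controlled in $L^2$ by $E_n^m$. The argument of $G$ is $-\Gamma^\beta h$ plus products of factors $\Gamma^\gamma u$ with $|\gamma|\le n-1$. Lemma 2(a) therefore bounds $\Gamma^\beta(a-1)$ in $L^2$, and hence also $\Gamma^\beta Du=\Gamma^\beta(aN-\mathbf e)$.

Under the hypotheses of (c), apply Proposition 9 successively at the orders $n'=21,\dots,n$. The preceding step gives $E_{n'-6}+\langle t\rangle M_{n'-10}\le C(n,L)\epsilon$. Since $\lfloor n'/2\rfloor+1\le n'-10$, this implies (14) at order $n'$ with $\kappa=C(n,L)\epsilon$, provided $\epsilon\le\epsilon_0(n,L)$. Then (15) gives the next step, with a larger constant $C(n,L)$.

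### General data

Take the approximations of Lemma 12. Their solutions are global and satisfy the bounds above uniformly. By the Arzelà–Ascoli theorem, a subsequence of $(h^\nu,u^\nu,v^\nu)$ converges locally uniformly, together with its derivatives of order at most $15$.

The limiting velocity lies in $L^6$ and has bounded gradient, so it tends to zero at infinity. The limit therefore solves (1) with the given data. By weak lower semicontinuity it satisfies the bounds in (a) and (c), and the bounds for $I_n^m(t)$ and $Du$.

### Uniqueness

Suppose another solution agrees with ours up to a time $t_0$. By Lemma 10 its norm $E_9^0$ is locally bounded, so it satisfies (5) slightly beyond $t_0$. Lemma 11 with $n=m=0$, started at $t_0$, shows that the two solutions agree there. Hence they agree for all time.

### Lagrangian variables

On bounded time intervals $X$ is bi-Lipschitz. Composition with $X$ is then bounded on $L^2$ and $H^1$, and so on $H^{1/2}$. Put $Y=X-\mathrm{id}$. For each spatial field, with the convention of §2.2,
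$$\Gamma(f\circ X)=(\Gamma f)\circ X+\Gamma Y\cdot(\nabla f)\circ X .$$
Apply this repeatedly to $Y_t=V\circ X$. We get
$$\partial_t\Gamma^\beta Y=\Gamma^\beta Y\cdot(\nabla V)\circ X+\dots\qquad(\beta\ne0).$$
The omitted terms are products of a factor $(\Gamma^\gamma V)\circ X$ with $|\gamma|\le|\beta|$ and lower derivatives of $Y$. In each, all factors but one have order at most $(n+1)/2$.

Induction and Gronwall's inequality bound $\Gamma^\beta Y$ first in $L^\infty$ for $|\beta|\le n-2$, and then in $H^{1/2}$ for $|\beta|\le n$. The same chain rule now gives the bounds in (b) for $\xi_t=u\circ X$ and $\xi_{tt}=(Du)\circ X$. Integration in time gives the bound for $\xi-\xi|_{t=0}$. This completes the proof of Theorem 1. ∎
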